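\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.03in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddc}{dd^c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\dl}{\,d\lambda}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Dom}{Dom}
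\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

\title[Equality in the multidimensional Suita inequality]
{A Solution to the Equality Problem in Optimal $L^2$ Extension\\[0.3em]
and Rigidity in the Multidimensional Suita Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the equality case of the multidimensional Suita inequality on
bounded pseudoconvex domains, by characterizing equality in the optimal $L^2$
extension theorem through a holomorphic vector field. Among convex or smooth
strongly pseudoconvex domains, equality singles out those biholomorphic to
balanced domains. This rigidity fails for a domain with real-analytic boundary
in every dimension $n\ge2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sharp $L^2$ estimates tie Bergman kernels to potential theory. Suita
\cite{Sui72} conjectured a lower bound for the Bergman kernel of an open Riemann
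surface in terms of logarithmic capacity, and he also predicted the case of
equality. His conjecture led to the optimal form of the Ohsawa--Takegoshi
extension theorem and to its connection with the complex Brunn--Minkowski theory;
see \cite{OT87,Ber06,Blo13,Blo14,GZ15,BZ15,BL16,Gua19}.

This paper is about the case of equality in several variables. Let
$\Omega\subset\C^n$ be a bounded pseudoconvex domain, let $\lambda$ be Lebesgue
measure, and let $\varphi$ and $\psi<0$ be plurisubharmonic (psh) functions on
$\Omega$, neither identically $-\infty$. For $0<s\le1$ put
\[
 r:=e^\psi,\qquad \Omega_s:=\{r<s\},\qquad
 \langle g,h\rangle_s:=\int_{\Omega_s}g\bar h\,e^{-\varphi}\dl .
\]
Let $\cA_s$ be the Hilbert space of holomorphic functions on $\Omega_s$ with
finite norm $\|\cdot\|_s$. Let $\cN_s\subset\cA_s$ be the closed subspace of
functions whose germs lie in the multiplier ideal $\mathcal I(\varphi+\psi)$ at
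every point of $\{\psi=-\infty\}$. The \emph{minimal $L^2$ integrals} of
$f\in\cA_1$ are
\[
 m_f(s):=\min\{\|g\|_s^2:\ g\in f+\cN_s\}.
\]
The minimizer for $s=1$ is the \emph{minimal extension} of $f$. Guan
\cite{Gua19} discovered that $m_f$ is concave; the version with weights is in
\cite{GM23,GY23}. In particular
\begin{equation}\label{eq:OT}
 m_f(1)\le\lim_{s\to0}\frac{m_f(s)}s ,
\end{equation}
which is a sharp form of the $L^2$ extension theorem. Equality holds in
\eqref{eq:OT} exactly when $m_f$ is \emph{linear}, that is, $m_f(s)=s\,m_f(1)$.

\begin{problem}\label{prob:linear}
For which $(\Omega,\varphi,\psi,f)$ does equality hold in \eqref{eq:OT}?
\end{problem}

Guan and Yuan answered this on open Riemann surfaces \cite{GY23} and on their
products \cite{GY24}, and with Bao on fibrations over open Riemann surfaces
\cite{BGY23}. Necessary conditions in general dimension appear in
\cite{GY23,XZ24}. To our knowledge, all earlier characterizations rest on a
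product or fibre structure built from Riemann surfaces.

Our first theorem answers Problem~\ref{prob:linear} on every bounded
pseudoconvex domain. For a vector field $W=\sum W^k\partial/\partial z_k$ we
write
\[
 W\sigma=\sum W^k\frac{\partial\sigma}{\partial z_k},\qquad
 \overline W\sigma=\sum\overline{W^k}\frac{\partial\sigma}{\partial\bar z_k},
 \qquad \dv W=\sum\frac{\partial W^k}{\partial z_k}.
\]
We also fix the psh weight
\[
 \phi:=\varphi-2\log(1-r).
\]

\begin{maintheorem}\label{thm:A}
Let $f\in\cA_1$ satisfy $m_f(1)>0$, and let $F$ be its minimal extension. Then
$m_f$ is linear if and only if there is a holomorphic vector field $W$ on
$\Omega$, with coefficients in $L^2(\Omega,e^{-\phi})$, such that
\begin{enumerate}[\upshape(i)]
\item $W\psi=F$ almost everywhere;
\item $\dv W-W\varphi=F$ almost everywhere;
\item $W$ has no flux through the boundary: whenever $\sigma$ and $\dbar\sigma$
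lie in $L^2(\Omega,e^{-\phi})$,
\[
 \int_\Omega(\overline W\sigma)\,e^{-\phi}\dl
 =\int_\Omega\sigma\,\overline{(W\phi-\dv W)}\,e^{-\phi}\dl .
\]
\end{enumerate}
The field $W$ is unique, and $\iota_W\ddc\varphi=\iota_W\ddc\psi=0$ as currents.
\end{maintheorem}

No regularity of $\partial\Omega$, $\varphi$ or $\psi$ is assumed, and
$e^{-\varphi}$ need not be locally integrable. The last assertion shows that
\eqref{eq:OT} is strict as soon as $\varphi+\psi$ is strictly psh on some
nonempty open set.

\medskip
The main application is to Suita's problem in $\C^n$. Fix $w\in\Omega$. Let
$K$ be the Bergman kernel of $\Omega$, and let $G$ be the pluricomplex Green
function with pole at $w$. The Azukawa metric \cite{Azu86} and its indicatrix
are
\[
 A(X):=\limsup_{\zeta\to0}\frac{e^{G(w+\zeta X)}}{|\zeta|},\qquad
 I:=\{X\in\C^n:A(X)<1\}.
\]
Building on \cite{Blo14}, B{\l}ocki and Zwonek \cite{BZ15} proved the
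multidimensional Suita inequality
\begin{equation}\label{eq:Suita}
 K(w,w)\ge\frac1{\lambda(I)}
\end{equation}
for all pseudoconvex domains. For $n=1$ this is the inequality conjectured by
Suita and proved in \cite{Blo13,GZ15}. In that dimension Guan and Zhou
\cite{GZ15} showed that equality forces $\Omega$ to be a disc with a closed polar
set removed. For general $n$, equality holds at the origin of every pseudoconvex
\emph{balanced} domain, meaning one that is stable under multiplication by
scalars of modulus at most one. This raises the following questions.

\begin{problem}\label{prob:Suita}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item When does equality hold in \eqref{eq:Suita}?
\item Does equality force $\Omega$ to be biholomorphic to a balanced domain with
a closed pluripolar set removed?
\end{enumerate}
\end{problem}

Recall that $\Omega$ is \emph{hyperconvex} if it has a negative psh exhaustion
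function. All bounded pseudoconvex domains with Lipschitz boundary are
hyperconvex \cite{Dem87}.

\begin{maintheorem}\label{thm:B}
Let $\Omega$ be a bounded pseudoconvex domain. Equality holds in
\eqref{eq:Suita} if and only if there is a holomorphic vector field $W$ on
$\Omega$ such that
\begin{enumerate}[\upshape(i)]
\item $\dv W(w)=1$, and $2n\,WG=\dv W$ almost everywhere;
\item $\dv W\in L^2(\Omega)$, $W\in L^2(\Omega,e^{-\phi})$, and condition
\textup{(iii)} of Theorem~\ref{thm:A} holds, where $\varphi=0$ and $\psi=2nG$.
\end{enumerate}
If $\Omega$ is hyperconvex, condition \textup{(ii)} can be omitted. In the case
of equality, $\dv W=K(\cdot,w)/K(w,w)$, and for all sufficiently negative $t$
there is a biholomorphism $\Psi:e^tI\to\{G<t\}$ with $G\circ\Psi=\log A$.
\end{maintheorem}

\begin{remark}
For $n=1$, condition (i) says that $2G-\log|W|^2$ is constant. This is the known
criterion that $e^G$ be the modulus of a holomorphic function \cite{GZ15}.
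\end{remark}

On the standard classes of domains the local chart $\Psi$ becomes global.

\begin{maintheorem}\label{thm:C}
Let $n\ge2$, let $\Omega\subset\C^n$ be a bounded domain, and assume one of the
following:
\begin{enumerate}[\upshape(i)]
\item $\Omega$ is convex;
\item $\Omega$ is strongly pseudoconvex with $C^\infty$ boundary;
\item $\Omega$ is hyperconvex and $K(\cdot,w)$ has no zeros;
\item $\Omega$ is hyperconvex and the Kobayashi--Royden metric at $w$ equals $A$.
\end{enumerate}
Then equality holds in \eqref{eq:Suita} if and only if some biholomorphism maps
$\Omega$ onto a balanced domain and $w$ to $0$. That domain may be taken to
be $I$.
\end{maintheorem}

\begin{corollary}\label{cor:ball}
Let $n\ge2$. A smoothly bounded strongly pseudoconvex domain with equality in
\eqref{eq:Suita} at two distinct points is biholomorphic to the ball. A bounded
convex domain has equality at every point if and only if it is a bounded
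symmetric domain.
\end{corollary}

Strong pseudoconvexity cannot be replaced by real-analyticity of the boundary.

\begin{maintheorem}\label{thm:D}
Let $n\ge2$ and $0<a<1/4$. The set
\[
 \Omega=\Bigl\{z\in\C^*\times\C^{n-1}:\
 \frac{a|z_1-1|^2+|z_2|^2}{|z_1|}+|z_3|^2+\dots+|z_n|^2<1\Bigr\}
\]
is a bounded pseudoconvex domain with smooth real-analytic boundary, and equality
holds in \eqref{eq:Suita} at $w=(1,0,\dots,0)$. Its fundamental group is
$\mathbb Z$, and it is not biholomorphic to a balanced domain with a closed
pluripolar set removed.
\end{maintheorem}

Thus Theorem~\ref{thm:B} answers Problem~\ref{prob:Suita}(i). The answer to
Problem~\ref{prob:Suita}(ii) is yes for the domains of Theorem~\ref{thm:C}, and
no in general. Outside those classes our criterion is analytic, and we do not
list all extremal domains. We do not treat unbounded domains.

\medskip
Here is an outline of the proofs. The method for Theorem~\ref{thm:A} comes from
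Li, Sun, Wang and Zhou \cite{LSWZ26}, who refined an argument of Berndtsson
\cite{Ber15}. On a compact K\"ahler manifold, they show that an affine
log-integral along a singular subgeodesic is generated by a holomorphic vector
field. They regularize the weight, solve a $D'$-equation whose source is the
centered velocity, prove that the curvature defects vanish, and pass to the limit
using half-densities. We apply this scheme to the family
\[
 \phi_t:=\varphi-2\log(1-e^{\psi-t})\quad\text{on }\{\psi<t\},\qquad t\le0.
\]
When $m_f$ is linear, $-\log\int|F|^2e^{-\phi_t}\dl$ is affine in $t$, and it is
enough to work at $t=0$. The reading of Berndtsson's convexity as H\"ormander's
estimate for the velocity goes back to \cite{Ber06,CE05}. Flatness for smooth
families of domains was studied in \cite{Wan17}.

Our setting differs from the compact one in two ways. The Bergman space is
infinite-dimensional, so the regularized velocity is only asymptotically
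orthogonal to it (Lemma~\ref{lem:projection}). More seriously, $F$ may vanish, so
the field $V=nW/F$ that generates the flow is only meromorphic.

For Theorem~\ref{thm:B} we linearize $V$ at $w$. For Theorem~\ref{thm:C} we have
to exclude poles of $V$. In the convex case this is done with extremal discs, and
in the strongly pseudoconvex case with a boundary estimate for $W$. That a
holomorphic Monge--Amp\`ere foliation should produce a circular domain is an idea
of Patrizio \cite{Pat85}, who worked with smooth exhaustions. In
Theorem~\ref{thm:D} the poles do occur.

\medskip
Section~\ref{sec:prelim} fixes notation and states the results we quote.
Sections~\ref{sec:reg}--\ref{sec:limit} construct the vector field, and
Section~\ref{sec:solution} proves Theorem~\ref{thm:A}.
Theorems~\ref{thm:B}, \ref{thm:C} and \ref{thm:D} are proved in
Sections~\ref{sec:B}, \ref{sec:C} and \ref{sec:D}.

\section{Notations and preliminaries}\label{sec:prelim}

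\subsection{Conventions}

We put $\ddc=i\partial\dbar$. Psh functions belong to $W^{1,p}_{\rm loc}$ for
every $p<2$ \cite[Chapter~1]{GZ17}, so $W\varphi$ and $W\psi$ are locally
integrable when $W$ is holomorphic. We identify a vector field
$\beta=\sum\beta^k\partial/\partial z_k$ with the $(0,1)$-form
$\sum\beta^kd\bar z_k$, and we set
$|\bar\nabla\beta|^2=\sum_{k,l}|\partial\beta^k/\partial\bar z_l|^2$. For a smooth
weight $\eta$,
\[
 \langle\dbar\sigma,\beta\rangle_\eta=\int(\overline\beta\sigma)e^{-\eta}\dl,
 \qquad \dbar^*_\eta\beta=\beta\eta-\dv\beta .
\]
Up to sign, $\dbar_\eta^*$ is the operator $D'_\eta$ of \cite{Ber15,LSWZ26}. We
use the following elementary fact several times.

\begin{lemma}\label{lem:weak}
Suppose that $a_j$ is bounded in $L^2(\Omega)$, that $a_j\to a$ almost
everywhere, and that $b_j\to b$ in $L^2(\Omega)$. Then $a\in L^2(\Omega)$ and
$\int a_j\bar b_j\dl\to\int a\bar b\dl$.
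\end{lemma}

\begin{proof}
A bounded sequence in $L^2$ that converges almost everywhere converges weakly to
the same limit.
\end{proof}

\subsection{Results from the literature}

\begin{theorem}[Guan \cite{Gua19}, Guan--Mi \cite{GM23}, Guan--Yuan \cite{GY23}]
\label{thm:Guan}
For $f\in\cA_s$, the function $m_f$ is concave on $(0,s]$. In particular
$m_f(t)/t$ is nonincreasing. If $f\in\cA_1$ and $m_f$ is linear, then the minimal
extension $F$ satisfies $\|F\|_t^2=m_f(t)$ for all $t\in(0,1]$.
\end{theorem}

\begin{theorem}[H\"ormander {\cite[\S2.1]{Hor65}, \cite[\S4.4]{Hor90}}]
\label{thm:Hor}
Let $D\subset\Omega$ be a pseudoconvex open set, and let $\eta$ be psh on $D$.
\begin{enumerate}[\upshape(a)]
\item Every $\dbar$-closed $(0,1)$-form $\beta\in L^2(D,e^{-\eta})$ equals
$\dbar\sigma$ for some $\sigma$ with
$\|\sigma\|_\eta\le C_\Omega\|\beta\|_\eta$. The constant depends only on
$\Omega$.
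\item If $\partial D$ is smooth, $\eta\in C^\infty(\overline D)$ and
$\beta\in\ker\dbar\cap\Dom\dbar^*_\eta$, then
\[
 \int_D\Bigl(\sum_{k,l}\eta_{k\bar l}\beta^k\overline{\beta^l}
 +|\bar\nabla\beta|^2\Bigr)e^{-\eta}\dl\le\|\dbar_\eta^*\beta\|_\eta^2 .
\]
\end{enumerate}
\end{theorem}

The Green function $G$ is the largest negative psh function on $\Omega$ that is
at most $\log|z-w|+O(1)$ near $w$. Comparison with balls gives
\begin{equation}\label{eq:Gbounds}
 G\ge\log|z-w|-C_0\ \text{ on }\Omega,\qquad
 G\le\log|z-w|+C_0\ \text{ near }w .
\end{equation}
Suppose that $\Omega$ is hyperconvex. Then $e^G$ is continuous and $G\to0$ at
$\partial\Omega$. Moreover, $G$ is the only psh function with these two
properties that equals $\log|z-w|+O(1)$ near $w$ and satisfies $(\ddc G)^n=0$ off
$w$ \cite{Dem87}.

\subsection{Stationary functions}

\begin{definition}
A function $F\in\cA_1$ is \emph{stationary} if, for every $s\in(0,1]$ and every
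$h\in\cA_s$, the quotient $\langle h,F\rangle_t/t$ is constant for $t\in(0,s]$.
Equivalently, $r$ pushes the measure $h\bar Fe^{-\varphi}\dl$ on $\Omega_s$
forward to a constant multiple of Lebesgue measure on $[0,s)$.
\end{definition}

\begin{lemma}\label{lem:stationary}
Let $F$ be the minimal extension of $f\in\cA_1$. Then $m_f$ is linear if and only
if $F$ is stationary.
\end{lemma}

\begin{proof}
If $F$ is stationary, then $m_f(t)\le\|F\|_t^2=t\,m_f(1)$. Concavity gives the
opposite inequality.

Suppose that $m_f$ is linear. By Theorem~\ref{thm:Guan}, $F\perp\cN_t$ in $\cA_t$
for every $t$. Hence, for $h\in\cA_s$, $t\le s$ and $\varepsilon\in\C$,
\[
 \frac{m_{F+\varepsilon h}(t)}t
 =m_f(1)+2\re\Bigl(\varepsilon\frac{\langle h,F\rangle_t}t\Bigr)
 +|\varepsilon|^2\frac{m_h(t)}t .
\]
The left side is nonincreasing in $t$. Letting $\varepsilon\to0$ along every ray
shows that $\langle h,F\rangle_t/t$ is constant.
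\end{proof}

\section{Regularization and kinetic estimates}\label{sec:reg}

Write $\phi=\varphi+\chi(\psi)$, where $\chi(t)=-2\log(1-e^t)$. Then
\begin{equation}\label{eq:chi}
 e^{-\phi}=(1-r)^2e^{-\varphi},\qquad \chi'(\psi)=\frac{2r}{1-r},\qquad
 \chi''(\psi)\,e^{-\phi}=2r\,e^{-\varphi}.
\end{equation}
Given $F\in\cA_1$, put
\[
 u:=(\chi'(\psi)-1)F=\frac{3r-1}{1-r}\,F .
\]
Up to sign, $u/F$ is the centered velocity of $\phi_t$ at $t=0$. The profile
$\chi$ is chosen so that the kinetic estimate is immediate:
$|u|e^{-\phi/2}\le2|F|e^{-\varphi/2}\in L^2(\Omega)$. Throughout
Sections~\ref{sec:reg}--\ref{sec:limit} we assume that
\begin{equation}\label{eq:orth}
 \int_\Omega h\bar u\,e^{-\phi}\dl=0\qquad
 \text{for every holomorphic }h\in L^2(\Omega,e^{-\phi}).
\end{equation}

Exhaust $\Omega$ by smoothly bounded pseudoconvex open sets
$D_1\Subset D_2\Subset\cdots$. Let $\varphi_j,\psi_j$ be the convolutions of
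$\varphi,\psi$ with a standard radial kernel of radius $\varepsilon_j\searrow0$,
where $\varepsilon_j<\operatorname{dist}(D_j,\partial\Omega)$. On
$\overline{D_j}$ they are smooth and psh, and $\psi_j<0$. They decrease pointwise
to $\varphi$ and $\psi$, and they converge in $W^{1,p}_{\rm loc}$ for all $p<2$.
Put
\[
 r_j:=e^{\psi_j},\qquad \phi_j:=\varphi_j+\chi(\psi_j),\qquad
 u_j:=(\chi'(\psi_j)-1)F .
\]
Then $\phi_j\ge\phi$. On each compact set, $\phi_j$, $\varphi_j$ and
$\chi'(\psi_j)$ are bounded above uniformly for large $j$. We write
$\langle\cdot,\cdot\rangle_{(j)}$ and $\|\cdot\|_{(j)}$ for the inner product and
norm of $L^2(D_j,e^{-\phi_j})$. Functions on $D_j$ are extended by zero.

\begin{lemma}\label{lem:projection}
Let $\pi_j$ be the orthogonal projection of $u_j$ onto the holomorphic functions
in $L^2(D_j,e^{-\phi_j})$, and put $u_j':=u_j-\pi_j$. Then $\|\pi_j\|_{(j)}\to0$,
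$\pi_j\to0$ locally uniformly, and
\begin{equation}\label{eq:half}
 u_j'e^{-\phi_j/2}\longrightarrow ue^{-\phi/2}\quad\text{in }L^2(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
On $D_j$ we have $u_je^{-\phi_j/2}=(3r_j-1)Fe^{-\varphi_j/2}$, which is dominated
by $2|F|e^{-\varphi/2}$. Therefore $u_je^{-\phi_j/2}\to ue^{-\phi/2}$ in $L^2$.

It follows that $\|\pi_j\|_{(j)}$ is bounded. The weights $\phi_j$ are locally
uniformly bounded above, so every subsequence of $(\pi_j)$ has a further
subsequence converging locally uniformly to a holomorphic function $h$. Along it,
Lemma~\ref{lem:weak} gives $h\in L^2(\Omega,e^{-\phi})$ and
\[
 \|\pi_j\|_{(j)}^2=\langle\pi_j,u_j\rangle_{(j)}
 \longrightarrow\int_\Omega h\bar u\,e^{-\phi}\dl=0,
\]
by \eqref{eq:orth}. Hence $\|\pi_j\|_{(j)}\to0$ for the whole sequence. The other
assertions follow.
\end{proof}

\section{The \texorpdfstring{$D'$}{D'}-equations and uniform
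\texorpdfstring{$L^2$}{L2} estimates}\label{sec:Dprime}

\begin{proposition}\label{prop:solve}
For each $j$ there is $\beta_j\in\ker\dbar\cap\Dom\dbar^*_{\phi_j}$ on $D_j$ such
that
\begin{equation}\label{eq:Dprime}
 \dbar^*_{\phi_j}\beta_j=u_j',\qquad
 \|\beta_j\|_{(j)}\le C_\Omega\|u_j'\|_{(j)} .
\end{equation}
The function $g_j:=\beta_j\psi_j$ satisfies
\begin{gather}
 \int_{D_j}2r_j|g_j|^2e^{-\varphi_j}\dl+\|\bar\nabla\beta_j\|_{(j)}^2
 \le\|u_j'\|_{(j)}^2,\label{eq:energy}\\
 \int_{D_j}2r_j|g_j-F|^2e^{-\varphi_j}\dl+\|\bar\nabla\beta_j\|_{(j)}^2
 \le\int_{D_j}2r_j|F|^2e^{-\varphi_j}\dl-\|u_j'\|_{(j)}^2 .\label{eq:defect}
\end{gather}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:Hor}(a), the operator $\dbar$ on functions has closed range,
equal to the space of $\dbar$-closed forms. The range of its adjoint is therefore
the orthogonal complement of the holomorphic functions, which contains $u'_j$.
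Choose the solution $\beta_j$ that lies in the range of $\dbar$. Write
$\beta_j=\dbar\sigma$ with $\|\sigma\|_{(j)}\le C_\Omega\|\beta_j\|_{(j)}$. Then
\[
 \|\beta_j\|_{(j)}^2=\langle\sigma,u_j'\rangle_{(j)}
 \le C_\Omega\|\beta_j\|_{(j)}\|u_j'\|_{(j)},
\]
which proves \eqref{eq:Dprime}.

Since $\ddc\phi_j\ge\chi''(\psi_j)\,i\partial\psi_j\wedge\dbar\psi_j$,
Theorem~\ref{thm:Hor}(b) and \eqref{eq:chi} give \eqref{eq:energy}. The function
$u_j$ is smooth on $\overline{D_j}$, and
$\dbar u_j=\chi''(\psi_j)F\,\dbar\psi_j$. Hence
\[
 \|u_j'\|_{(j)}^2=\langle u_j,u_j'\rangle_{(j)}
 =\langle\dbar u_j,\beta_j\rangle_{(j)}
 =\int_{D_j}2r_jF\,\overline{g_j}\,e^{-\varphi_j}\dl .
\]
Expanding $|g_j-F|^2$ and using this identity together with \eqref{eq:energy}
gives \eqref{eq:defect}.
\end{proof}

\section{Passage to the limit on \texorpdfstring{$\Omega$}{Omega}}
\label{sec:limit}

\begin{proposition}\label{prop:limit}
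After passing to a subsequence, there is a $\dbar$-closed form
$\beta\in L^2(\Omega,e^{-\phi})$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item $\beta_j\to\beta$ weakly in $W^{1,2}_{\rm loc}$ and almost everywhere, and
$g_j\to\beta\psi$ almost everywhere.
\item In the sense of distributions,
\begin{equation}\label{eq:limit-eq}
 \dv\beta-\beta\varphi-F=\chi'(\psi)\,(\beta\psi-F).
\end{equation}
\item Whenever $\sigma$ and $\dbar\sigma$ lie in $L^2(\Omega,e^{-\phi})$,
\begin{equation}\label{eq:flux}
 \int_\Omega(\overline\beta\sigma)\,e^{-\phi}\dl
 =\int_\Omega\sigma\bar u\,e^{-\phi}\dl .
\end{equation}
\end{enumerate}
Moreover, \textup{(c)} determines $\beta$ among the $\dbar$-closed forms in
$L^2(\Omega,e^{-\phi})$.
\end{proposition}

\begin{proof}
By \eqref{eq:half}, \eqref{eq:Dprime} and \eqref{eq:energy}, both $\beta_j$ and
$\bar\nabla\beta_j$ are bounded in $L^2_{\rm loc}$. The interior estimate for
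$\dbar$, applied to each coefficient, bounds $\beta_j$ in $W^{1,2}_{\rm loc}$. By
Rellich's theorem, a subsequence converges to some $\beta$ weakly in
$W^{1,2}_{\rm loc}$, almost everywhere, and strongly in $L^q_{\rm loc}$ for some
$q>2$. The limit is $\dbar$-closed, and it lies in $L^2(\Omega,e^{-\phi})$ by
Fatou's lemma.

The exponent conjugate to $q$ is less than $2$. Therefore $g_j\to\beta\psi$ and
$\beta_j\varphi_j\to\beta\varphi$ in $L^1_{\rm loc}$. Passing to a further
subsequence proves (a). In the interior of $D_j$, equation \eqref{eq:Dprime} reads
\[
 \dv\beta_j-\beta_j\varphi_j-F=\chi'(\psi_j)(g_j-F)+\pi_j .
\]
The factors $\chi'(\psi_j)$ are locally uniformly bounded and converge pointwise,
and $\pi_j\to0$. This proves (b).

Let $\sigma$ be as in (c). Since $\phi_j\ge\phi$, its restriction to $D_j$ lies in
the domain of $\dbar$. Hence
$\langle\dbar\sigma,\beta_j\rangle_{(j)}=\langle\sigma,u_j'\rangle_{(j)}$. By
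dominated convergence, $1_{D_j}\sigma e^{-\phi_j/2}$ and
$1_{D_j}(\dbar\sigma)e^{-\phi_j/2}$ converge in $L^2$. Lemma~\ref{lem:weak} and
\eqref{eq:half} now give \eqref{eq:flux}.

Finally, let $\beta'$ be another $\dbar$-closed solution of \eqref{eq:flux} in
$L^2(\Omega,e^{-\phi})$. By Theorem~\ref{thm:Hor}(a), $\beta-\beta'=\dbar\sigma$
with $\sigma\in L^2(\Omega,e^{-\phi})$. Subtracting the two identities for this
$\sigma$ gives $\int|\beta-\beta'|^2e^{-\phi}\dl=0$.
\end{proof}

\section{Solution to Problem~\ref{prob:linear}}\label{sec:solution}

Under conditions (i) and (ii) of Theorem~\ref{thm:A} we have $W\phi-\dv W=u$.
Condition (iii) is then identity \eqref{eq:flux} for $W$.

\subsection{Vanishing of the defects}

\begin{proposition}\label{prop:forward}
If $F\in\cA_1$ is stationary, then there is a holomorphic vector field
$W\in L^2(\Omega,e^{-\phi})$ satisfying \textup{(i)--(iii)} of
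Theorem~\ref{thm:A}.
\end{proposition}

\begin{proof}
Let $h\in L^2(\Omega,e^{-\phi})$ be holomorphic. Then $h\in\cA_s$ for all $s<1$,
so $\langle h,F\rangle_t=ct$ on $(0,1)$ for some constant $c$. Since
$h\bar ue^{-\phi}$ is integrable,
\[
 \int_\Omega h\bar u\,e^{-\phi}\dl
 =\lim_{s\to1}\,c\int_0^s(3t-1)(1-t)\,dt=0 .
\]
Thus \eqref{eq:orth} holds, and Sections~\ref{sec:reg}--\ref{sec:limit} apply.

By dominated convergence, \eqref{eq:half} and stationarity with $h=F$, the right
side of \eqref{eq:defect} converges to
\[
 \int_\Omega\bigl(2r-(3r-1)^2\bigr)|F|^2e^{-\varphi}\dl
 =\|F\|_1^2\int_0^1\bigl(2t-(3t-1)^2\bigr)dt=0 .
\]
Both terms on the left side of \eqref{eq:defect} therefore tend to zero. The
second term shows that $\bar\nabla\beta=0$, so $W:=\beta$ is holomorphic. The
first term and Fatou's lemma show that $W\psi=F$ almost everywhere, because $r>0$
almost everywhere. Now \eqref{eq:limit-eq} gives (ii), and \eqref{eq:flux} gives
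(iii).
\end{proof}

\subsection{From the vector field to stationarity}

\begin{proposition}\label{prop:backward}
Let $F\in\cA_1$. If a holomorphic vector field $W\in L^2(\Omega,e^{-\phi})$
satisfies \textup{(i)--(iii)} of Theorem~\ref{thm:A}, then $F$ is stationary.
Such a field is unique.
\end{proposition}

\begin{proof}
Condition (iii) with holomorphic $\sigma$ is \eqref{eq:orth}, so we may construct
$\beta_j$ and $\beta$. The form associated with $W$ is $\dbar$-closed, since its
coefficients are holomorphic. The last assertion of Proposition~\ref{prop:limit}
gives $W=\beta$, which proves uniqueness. It also gives $g_j\to W\psi=F$ almost
everywhere.

Fix $s\le1$, $h\in\cA_s$ and a real function $a\in C_c^\infty(0,s)$. Since
$r_j\ge r$, the support of $a(r_j)$ in $\overline{D_j}$ is a compact subset of
$\Omega_s$. Thus $a(r_j)h$ is smooth on $\overline{D_j}$. Pairing it with
\eqref{eq:Dprime} yields
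\[
 \int_{D_j}r_j(1-r_j)^2a'(r_j)\,h\,\overline{g_j}\,e^{-\varphi_j}\dl
 =\int_{D_j}a(r_j)\,h\,\overline{u_j'}\,e^{-\phi_j}\dl .
\]
By \eqref{eq:energy}, the functions $\sqrt{r_j}\,g_je^{-\varphi_j/2}$ are bounded
in $L^2$. The remaining factor on the left is dominated by a constant times
$1_{\Omega_s}|h|e^{-\varphi/2}$, so it converges in $L^2$. We may therefore pass
to the limit, using Lemma~\ref{lem:weak} on the left and \eqref{eq:half} on the
right. The result is
\[
 \int_{\Omega_s}b'(r)\,h\bar Fe^{-\varphi}\dl=0,\qquad b(t):=t(1-t)^2a(t).
\]
Here $b$ is an arbitrary real function in $C_c^\infty(0,s)$. So the image of
$h\bar Fe^{-\varphi}\dl$ under $r$ is a constant multiple of Lebesgue measure on
$(0,s)$. It has no atom at $0$, because $\{r=0\}$ is a null set.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:A}}

The equivalence and the uniqueness of $W$ follow from Lemma~\ref{lem:stationary}
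and Propositions~\ref{prop:forward} and \ref{prop:backward}. By (i) and (ii), the
distributions $W\psi$ and $W\varphi$ are holomorphic functions. Applying $\dbar$
to them gives $\iota_W\ddc\psi=\iota_W\ddc\varphi=0$. \qed

\section{Application I of Theorem~\ref{thm:A}: proof of Theorem~\ref{thm:B}}
\label{sec:B}

From now on $\varphi=0$ and $\psi=2nG$. By \eqref{eq:Gbounds},
$\{\psi=-\infty\}=\{w\}$, and $\mathcal I(\psi)_w$ is the maximal ideal. For $f=1$
we therefore have
\[
 m(s):=m_f(s)=\min\{\|g\|_s^2:\ g(w)=1\},\qquad m(1)=\frac1{K(w,w)} .
\]
The minimal extension is $K(\cdot,w)/K(w,w)$.

\subsection{The criterion}

\begin{lemma}\label{lem:Suita-stationary}
Equality holds in \eqref{eq:Suita} if and only if there is a stationary $F$ with
$F(w)=1$. In that case $F=K(\cdot,w)/K(w,w)$.
\end{lemma}

\begin{proof}
Let $\Omega'$ be the component of $\Omega_s$ containing $w$. Its Green function is
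at least $G-\frac1{2n}\log s$, so its indicatrix lies in $s^{1/2n}I$. Inequality
\eqref{eq:Suita} for $\Omega'$ and Theorem~\ref{thm:Guan} give
\[
 m(1)\le m(s)/s\le\lambda(I).
\]
Hence equality in \eqref{eq:Suita} makes $m$ linear, and the minimal extension is
stationary by Lemma~\ref{lem:stationary}.

Conversely, let $F$ be stationary with $F(w)=1$. By \eqref{eq:Gbounds}, the sets
$\Omega_s$ shrink to $w$ as $s\to0$. For $h\in\cA_1$ we get
\[
 \langle h,F\rangle_1=\frac{\langle h,F\rangle_s}s
 =\bigl(h(w)+o(1)\bigr)\frac{\lambda(\Omega_s)}s .
\]
Taking $h=F$ shows that $\lambda(\Omega_s)/s\to\|F\|_1^2$. So
$\langle h,F\rangle_1=h(w)\|F\|_1^2$ for all $h$. This means that
$F=K(\cdot,w)/K(w,w)$ and $\|F\|_1^2=1/K(w,w)$. If $X\in I$, then
$w+s^{1/2n}X\in\Omega_s$ for all small $s$. Fatou's lemma gives
$\lim\lambda(\Omega_s)/s\ge\lambda(I)$. Thus $K(w,w)\le1/\lambda(I)$, and equality
holds in \eqref{eq:Suita}.
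\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The equivalence, and the formula for $F=\dv W$, follow from
Lemma~\ref{lem:Suita-stationary} and Propositions~\ref{prop:forward} and
\ref{prop:backward}.

Suppose that $\Omega$ is hyperconvex and that $W$ satisfies only (i). Put
$F=\dv W$. Let $h$ be holomorphic on $\Omega_s$, and let $a\in C_c^\infty(0,s)$.
The field $a(r)\bar hW$ has compact support in $\Omega_s$ and coefficients in
$W^{1,1}$. Since $Wr=rF$,
\[
 0=\int\dv\bigl(a(r)\bar hW\bigr)\dl=\int\bigl(a(r)+ra'(r)\bigr)\bar hF\dl .
\]
As in Proposition~\ref{prop:backward}, $\langle h,F\rangle_t/t$ is then constant
for $t<s$. The choice $s=1$, $h=F$ shows that $F\in\cA_1$. So $F$ is stationary,
and Lemma~\ref{lem:Suita-stationary} gives equality.

The chart $\Psi$ is constructed in Proposition~\ref{prop:chart} below.
\end{proof}

\subsection{The flow and its linearization}

Assume that equality holds in \eqref{eq:Suita}, and set
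\[
 V:=\frac{nW}F,\qquad Z:=\{F=0\}.
\]
The field $V$ is meromorphic on $\Omega$ and holomorphic off $Z$. It satisfies
\begin{equation}\label{eq:V}
 VG=\tfrac12\ \text{ almost everywhere},\qquad \dv(FV)=nF .
\end{equation}
Let $\Lambda_\tau$, $\tau\in\C$, be the local flow of $V$ on the open set where
$V$ is holomorphic. The function $G(\Lambda_\tau z)-\re\tau$ is psh in
$(z,\tau)$. It is real-valued, and by \eqref{eq:V} its distributional
$\partial/\partial\tau$ derivative vanishes. Two psh functions that agree almost
everywhere are equal. So, along every trajectory,
\begin{equation}\label{eq:transport}
 G(\Lambda_\tau z)=G(z)+\re\tau .
\end{equation}

\begin{proposition}\label{prop:chart}
There is a biholomorphism $\Psi$ from a ball around $0$ onto a neighborhood of
$w$, with $\Psi(0)=w$ and $\Psi'(0)=\mathrm{Id}$, such that
\begin{equation}\label{eq:chart}
 \Psi'(X)X=V(\Psi(X)),\qquad F(\Psi)\det\Psi'=1,\qquad G\circ\Psi=\log A .
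\end{equation}
In particular, $\Psi$ maps $e^tI$ onto $\{G<t\}$ for all sufficiently negative
$t$.
\end{proposition}

\begin{proof}
The field $V$ is holomorphic near $w$, because $F(w)=1$. Since $w$ is the only
point where $G=-\infty$, \eqref{eq:transport} shows that $V(w)=0$. Let $B$ be the
linear part of $V$ at $w$. For each $\tau\in\C$, the map $\Lambda_\tau$ is defined
near $w$ and has derivative $e^{\tau B}$ there. By \eqref{eq:Gbounds} and
\eqref{eq:transport}, $\|e^{\tau B}\|\le e^{2C_0+\re\tau}$. Thus
$e^{\tau(B-\mathrm{Id})}$ is a bounded entire function of $\tau$, and
$B=\mathrm{Id}$.

The identity matrix has no resonances. Poincar\'e's linearization theorem
\cite[Chapter~5]{Arn88} therefore gives $\Psi$ satisfying the first identity in
\eqref{eq:chart}. The second equation in \eqref{eq:V} says that the Lie derivative
of $F\,dz_1\wedge\dots\wedge dz_n$ along $V$ is $n$ times this form. Its pullback
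by $\Psi$ is then homogeneous of degree $n$, so it has a constant coefficient.
This is the second identity.

By \eqref{eq:transport}, $G(\Psi(\zeta X))=G(\Psi(X))+\log|\zeta|$ for
$|\zeta|\le1$. Hence $G\circ\Psi$ is the restriction of a logarithmically
homogeneous psh function $H$ on $\C^n$. The curve
$\gamma(\zeta)=\Psi^{-1}(w+\zeta X)/\zeta$ is holomorphic near $0$, with
$\gamma(0)=X$. Since $H\circ\gamma$ is subharmonic,
\[
 \log A(X)=\limsup_{\zeta\to0}H(\gamma(\zeta))=H(X).
\]
This is the third identity. The last assertion follows from \eqref{eq:Gbounds}.
\end{proof}

\section{Application II of Theorem~\ref{thm:A}: proof of Theorem~\ref{thm:C}}
\label{sec:C}

In this section $\Omega$ is hyperconvex and equality holds in \eqref{eq:Suita}.
The sets $\{G\le t\}$, $t<0$, are compact. By \eqref{eq:chart}, $A$ is continuous,
so $\overline I=\{A\le1\}$ is compact.

\subsection{Continuation of the chart}

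\begin{lemma}\label{lem:continuation}
Suppose that $\Psi$ extends to a holomorphic map $I\to\C^n$. Then the extension is
a biholomorphism onto $\Omega$. Such an extension exists if $V$ is holomorphic on
$\Omega$.
\end{lemma}

\begin{proof}
Let $t_0$ be the supremum of all $t\le0$ with $\Psi(e^tI)\subset\Omega$. By
analytic continuation, the identities $F(\Psi)\det\Psi'=1$ and
$F(\Psi)\Psi'(X)X=nW(\Psi)$ hold on $e^{t_0}I$. On this set $\Psi$ is therefore a
local biholomorphism into $\Omega\setminus Z$, and it maps rays to trajectories of
$V$. By \eqref{eq:transport}, $G\circ\Psi=\log A$ on $e^{t_0}I$.

If $t_0<0$, then $\Psi$ maps the compact set $e^{t_0}\overline I\subset I$ into
$\{G\le t_0\}\subset\Omega$. It then maps a slightly larger multiple of $I$ into
$\Omega$, which is a contradiction. So $t_0=0$. The identity $G\circ\Psi=\log A$
shows that $\Psi:I\to\Omega$ is proper, hence a finite covering. It also shows
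that $\Psi^{-1}(w)=\{0\}$, so the degree is one.

Now let $V$ be holomorphic on $\Omega$. For $X\in I$ and large real $T$, put
$\Psi(X):=\Lambda_T\Psi(e^{-T}X)$. By \eqref{eq:transport}, the trajectory stays in
the compact set $\{G\le\log A(X)\}$ up to time $T$, so this is defined. It does not
depend on $T$, and it is holomorphic in $X$.
\end{proof}

\subsection{Extremal discs}

\begin{proposition}\label{prop:discs}
If the Kobayashi--Royden metric at $w$ equals $A$, then $\Psi$ extends
holomorphically to $I$.
\end{proposition}

\begin{proof}
Write $\Psi=w+\sum_{k\ge1}P_k$, where $P_k$ is a homogeneous polynomial map of
degree $k$. It is enough to show that $|P_k|\le\operatorname{diam}\Omega$ on
$\overline I$ for every $k$. Suppose that $P_k\not\equiv0$. Among the points of
$\overline I$ where $|P_k|$ is largest, choose one point $X$ of largest Euclidean
norm. Then $A(X)=1$.

By hypothesis, there are holomorphic maps $f_\nu$ from the unit disc to $\Omega$
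with $f_\nu(0)=w$ and $f_\nu'(0)\to X$. The Schwarz lemma for subharmonic functions
gives $G(f_\nu(\zeta))\le\log|\zeta|$. A subsequence therefore converges to a disc
$f$ in $\Omega$ with $f'(0)=X$ and $G(f(\zeta))\le\log|\zeta|$.

Near $0$, the map $g(\zeta):=\Psi^{-1}(f(\zeta))/\zeta$ is holomorphic. It takes
values in $\overline I$, and $g(0)=X$. The subharmonic function $|P_k\circ g|$ has
a maximum at $0$, so it is constant. By the choice of $X$ we get $|g|\le|g(0)|$,
so $g\equiv X$. Hence $f(\zeta)=\Psi(\zeta X)$ near $0$, and $P_k(X)$ is the $k$-th
Taylor coefficient of $f$. Cauchy's estimate gives
$|P_k(X)|\le\operatorname{diam}\Omega$.
\end{proof}

\subsection{Absence of poles on strongly pseudoconvex domains}

Let $\Omega$ be strongly pseudoconvex with $C^\infty$ boundary. We use two
regularity theorems. The first is $G\in C^{1,1}(\overline\Omega\setminus\{w\})$,
due to B{\l}ocki \cite{Blo00} after work of B.~Guan \cite{Gua98}. The second is
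$K(\cdot,w)\in C^\infty(\overline\Omega)$, due to Kerzman \cite{Ker72}.

\begin{proposition}\label{prop:strong}
If $n\ge2$, then $V$ is holomorphic on $\Omega$.
\end{proposition}

\begin{proof}
Let $\rho$ be a smooth strictly psh defining function of $\Omega$. Near
$\partial\Omega$ write $\psi=q\rho$. The function $q$ is Lipschitz, since $\psi$ is
$C^{1,1}$ and vanishes on $\partial\Omega$. It is bounded below by a positive
constant, by Hopf's lemma. The equation $W\psi=F$ becomes
\begin{equation}\label{eq:Wrho}
 W\rho=F/q+O(|\rho|\,|W|).
\end{equation}

\smallskip\noindent\emph{Step 1: a pointwise estimate.}
Let $\rho(p)=-\varepsilon$ with $\varepsilon$ small, and put
$\delta=c\sqrt\varepsilon$ for a small fixed $c>0$. Let $S_F$ and $S_W$ be the
suprema of $|F|$ and $|W|$ over
\[
 \{z:\ |z-p|\le\delta,\ -2\varepsilon\le\rho(z)\le-\varepsilon/2\}.
\]
We claim that, with $C$ independent of $p$,
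\begin{equation}\label{eq:pointwise}
 |W(p)|\le C\bigl(S_F+\sqrt\varepsilon\,S_W\bigr).
\end{equation}

Let $Y$ be a unit vector with $\sum\rho_k(p)Y^k=0$. If $c$ is small, the disc
$\zeta\mapsto p+\zeta Y$, $|\zeta|\le\delta$, lies in the set above. On this disc,
\eqref{eq:Wrho} and Taylor's formula give
\begin{gather*}
 \sum_kW^k\rho_k=F/q(p)+O(\delta S_F+\varepsilon S_W),\\
 \rho_k=\rho_k(p)+\zeta\sum_l\rho_{kl}(p)Y^l
 +\bar\zeta\sum_l\rho_{k\bar l}(p)\overline{Y^l}+O(\delta^2).
\end{gather*}
Insert the second formula into the first, multiply by $\zeta$, and average over
$|\zeta|=\delta$. The terms that are holomorphic in $\zeta$ have mean zero. What
remains is
\[
 \delta^2\Bigl|\sum_{k,l}\rho_{k\bar l}(p)W^k(p)\overline{Y^l}\Bigr|
 \le C\delta\,(\delta S_F+\varepsilon S_W+\delta^2S_W).
\]
By \eqref{eq:Wrho}, the component of $W(p)$ in the complex normal direction is
$O(S_F+\varepsilon S_W)$. Take $Y$ parallel to the complex tangential component of
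$W(p)$. The positivity of $(\rho_{k\bar l})$ then yields \eqref{eq:pointwise}.

\smallskip\noindent\emph{Step 2: $W$ vanishes on $Z$.}
We know that $(1-r)W\in L^2(\Omega)$, and $1-r$ is comparable to $|\rho|$. The mean
value inequality gives $|W|\le C|\rho|^{-n-1}$. Since $F$ is bounded,
\eqref{eq:pointwise} improves any bound $|W|\le C|\rho|^{-N}$ with $N\ge1/2$ to
$|W|\le C'|\rho|^{-N+1/2}$. After finitely many steps, $W$ is bounded.

If $p\in Z$, then $S_F=O(\sqrt\varepsilon)$, because $F$ is Lipschitz. So
$|W(p)|=O(\sqrt\varepsilon)$, and $W\to0$ as $p\to\partial\Omega$ along $Z$. Each
irreducible component of $Z$ has dimension $n-1\ge1$. The maximum principle gives
$W=0$ on $Z$.

\smallskip\noindent\emph{Step 3: comparison of vanishing orders.}
Let $Z_1$ be an irreducible component of $Z$, and let $k\ge1$ be the order of
vanishing of $W$ along $Z_1$. Suppose that $F$ vanishes along $Z_1$ to order
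greater than $k$. Near a regular point of $Z_1$, with local equation $y$, write
$W=y^kW'$. Then
\[
 F=\dv W=ky^{k-1}W'y+y^k\dv W' .
\]
Hence $W'y=0$ on $Z_1$, that is, $W'$ is tangent to $Z_1$.

By Cartan's Theorem~A, there is a meromorphic function $\mu$ on $\Omega$ with a
pole of order exactly $k$ along $Z_1$ and no other poles. The field
$\widetilde W=\mu W$ is holomorphic on $\Omega$. It is tangent to $Z_1$ and is not
identically zero there. Since $\psi$ is $C^1$ off $w$, and $w\notin Z$, we have
$\widetilde W\psi=\mu F=0$ on $Z_1$. So the local complex flow of $\widetilde W$
preserves each compact set $Z_1\cap\{\psi=\text{const}\}$, and on $Z_1$ it is
defined for all complex times. Its orbits are bounded entire curves, hence
constant. This contradicts $\widetilde W|_{Z_1}\not\equiv0$.

Thus $V=nW/F$ has no polar divisor, and it is holomorphic on $\Omega$.
\end{proof}

\subsection{Conclusion}

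\begin{proof}[Proof of Theorem~\ref{thm:C}]
The product $K(w,w)\lambda(I)$ is a biholomorphic invariant of $(\Omega,w)$. For a
pseudoconvex balanced domain $D$, the indicatrix at $0$ is $D$, and
$K_D(0,0)=1/\lambda(D)$. This proves the ``if'' part.

Conversely, assume equality. In all four cases $\Omega$ is hyperconvex. In case
(iii), $V$ is holomorphic because $Z=\emptyset$. In case (ii), $V$ is holomorphic
by Proposition~\ref{prop:strong}. In case (iv), Proposition~\ref{prop:discs}
applies. Case (i) is contained in case (iv): by Lempert's theorem
\cite{Lem81,JP13}, the Carath\'eodory--Reiffen and Kobayashi--Royden metrics of a
convex domain agree, and $A$ lies between them. In each case,
Lemma~\ref{lem:continuation} gives a biholomorphism $\Psi:I\to\Omega$ with
$\Psi(0)=w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ball}]
Suppose that equality holds at $w$. By Theorem~\ref{thm:C}, the rotations of $I$
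define a circle $S_w\subset\Aut^0(\Omega)$. Its only common fixed point is $w$,
and it acts on $T_w\Omega$ by scalars.

Let $\Omega$ be strongly pseudoconvex and not biholomorphic to the ball. Then
$\Aut(\Omega)$ is compact, by the Wong--Rosay theorem \cite{Won77,Ros79}. The
orbit $\Aut^0(\Omega)\cdot w$ is a compact connected submanifold. Its tangent space
at $w$ is $S_w$-invariant, hence complex. By homogeneity the orbit is a complex
submanifold, so it is a point. If equality also holds at $w'$, then $S_{w'}$ fixes
$w$, and $w=w'$.

Let $\Omega$ be convex, with equality at every point. The element $-1\in S_w$ is an
involution having $w$ as an isolated fixed point, so $\Omega$ is symmetric.
Conversely, a bounded symmetric domain is homogeneous, and its Harish-Chandra
realization is balanced.
\end{proof}

\section{Application III of Theorem~\ref{thm:A}: proof of Theorem~\ref{thm:D}}
\label{sec:D}

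The field $W$ records only the Euler field and the volume form of the chart
$\Psi^{-1}$. It therefore stays single-valued when that chart has monodromy in
$SL_n(\C)$, a group that is trivial only for $n=1$. In the example, the monodromy
is $\operatorname{diag}(-1,-1,1,\dots,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Write $\Omega=\{\rho<1\}$, where $\rho$ is the function in the statement. Locally
on $\C^*\times\C^{n-1}$ we have $\rho=|\Phi|^2$, with
\[
 \Phi=\Bigl(\sqrt a\,\frac{z_1-1}{\sqrt{z_1}},\ \frac{z_2}{\sqrt{z_1}},\
 z_3,\dots,z_n\Bigr),\qquad
 \det\Phi'=\sqrt a\,F,\qquad F:=\frac{z_1+1}{2z_1^2}.
\]

\smallskip\noindent\emph{Step 1: the domain.}
The function $\rho$ is real-analytic, psh and proper on $\C^*\times\C^{n-1}$. So
$\Omega$ is bounded and hyperconvex. Shrinking $(z_2,\dots,z_n)$ to $0$ retracts
$\Omega$ onto
\[
 \{z_1=e^{x+iy}:\ 2\cosh x-2\cos y<1/a\}.
\]
Since $1/a>4$, this set retracts onto the unit circle. Hence $\Omega$ is connected
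and $\pi_1(\Omega)=\mathbb Z$.

We check that $d\rho\ne0$ on $\{\rho=1\}$. Where $z_1\ne-1$, this holds because
$\Phi$ is a local biholomorphism. Where $z_1=-1$, we have
$|z_2|^2+\dots+|z_n|^2=1-4a>0$, so $\partial\rho/\partial z_k\ne0$ for some
$k\ge2$. The boundary is therefore smooth and real-analytic.

\smallskip\noindent\emph{Step 2: equality.}
The function $\rho$ vanishes only at $w$, and $\Phi$ is a local biholomorphism
there. Thus $\frac12\log\rho$ is psh, equals $\log|z-w|+O(1)$ near $w$, and tends
to $0$ at $\partial\Omega$. Off $w$, the form $\ddc\log\rho$ is locally pulled
back from $\mathbb P^{n-1}$, so its $n$-th power vanishes. Hence
$G=\frac12\log\rho$.

Define a holomorphic vector field on $\Omega$ by
\[
 nW:=\frac{z_1-1}{z_1}\frac\partial{\partial z_1}
 +\frac{z_2}{z_1}\frac\partial{\partial z_2}
 +F\sum_{k\ge3}z_k\frac\partial{\partial z_k}.
\]
Then
\[
 n\dv W=\frac1{z_1^2}+\frac1{z_1}+(n-2)F=nF,\qquad F(w)=1 .
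\]
Differentiating each component of $\Phi$ gives $nW\Phi=F\Phi$. It follows that
$nW\rho=F\rho$, that is, $2n\,WG=F=\dv W$. By Theorem~\ref{thm:B}, equality holds
in \eqref{eq:Suita}. Explicitly,
\[
 I=\{a|X_1|^2+|X_2|^2+\dots+|X_n|^2<1\},\qquad
 K(z,w)=\frac{a\,n!}{\pi^n}\cdot\frac{z_1+1}{2z_1^2}.
\]

\smallskip\noindent\emph{Step 3: failure of rigidity.}
Suppose that $\Omega$ is biholomorphic to $D\setminus E$, where $D$ is a balanced
domain and $E\subset D$ is closed and pluripolar. Transport $\rho-1$ to
$D\setminus E$. We obtain a bounded, nonconstant, negative psh function that tends
to $0$ at every point of $E$. It extends to a psh function on $D$ that vanishes on
$E$. The maximum principle forces $E=\emptyset$. But $D$ is contractible, whereas
$\pi_1(\Omega)=\mathbb Z$.
\end{proof}

\end{document}
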